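\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf 1}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\np}{\nabla^{\perp}}
\DeclareMathOperator*{\osc}{osc}

\title{Global regularity for slightly supercritical SQG equations\\ in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global well-posedness, for data of any size, of the surface quasi-geostrophic equation with logarithmically supercritical Dirichlet dissipation in a bounded planar domain. More generally, the dissipation and the velocity are given by two regularly varying complete Bernstein functions of the Dirichlet Laplacian whose product satisfies an Osgood condition. Velocities more singular than the quasi-geostrophic one are allowed, and the boundary only needs to be Lipschitz. The solution is smooth in space in the interior, H\"older continuous up to the boundary uniformly in time, and unique among Leray--Hopf solutions.
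\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35Q35, 35R11; Secondary 35B65, 35B50, 31A15, 47D07

\medskip\noindent
{\bf Keywords and phrases}: surface quasi-geostrophic equation, supercritical dissipation, Bernstein functions, Dirichlet Laplacian, Lipschitz domain

\section{Introduction}

Let $D\subset\R^2$ be a bounded Lipschitz domain, $A=-\Delta|_D$ its Dirichlet Laplacian, and $\phi,\psi$ two Bernstein functions. This article concerns the problem
\begin{equation}\label{eq:main}
\begin{array}{rcll}
\partial_t\theta+u\cdot\nabla\theta+\phi(A)\theta&=&0&\quad\text{in }(0,\infty)\times D,\\
u&=&\np\psi(A)^{-1}\theta&\quad\text{in }(0,\infty)\times D,\\
\theta&=&0&\quad\text{on }(0,\infty)\times\partial D,
\end{array}
\end{equation}
with initial datum $\theta(0)=\theta_0$. For $\phi(\lambda)=\psi(\lambda)=\sqrt\lambda$ this is the critical surface quasi-geostrophic (SQG) equation. In general, transport and dissipation have the same strength on bounded solutions when $\psi$ is the conjugate function $\phi^*(\lambda)=\lambda/\phi(\lambda)$. The equation is \emph{supercritical} when $\phi(\lambda)\psi(\lambda)/\lambda\to0$ as $\lambda\to\infty$. Our model case is
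\begin{equation}\label{eq:model}
\partial_t\theta+\np A^{-1/2}\theta\cdot\nabla\theta+\frac{A^{1/2}}{\log(e+A^{1/2})}\,\theta=0 .
\end{equation}

Without a boundary, global regularity for critical SQG was proved by Kiselev, Nazarov and Volberg \cite{KNV} and by Caffarelli and Vasseur \cite{CaV}. Miao and Xue \cite{MX} treated critical equations with more singular velocities. Slightly supercritical velocities were reached in \cite{DKV,XZ}. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} proved global regularity on the torus for slightly supercritical dissipation, under an integral condition which covers \eqref{eq:model}.

In bounded domains the operators do not commute with translations, and these proofs break down near the boundary. For the critical equation, Constantin and Ignatova obtained interior bounds \cite{CI16} and conditional bounds near the boundary \cite{CI20}. Stokols and Vasseur \cite{SV} proved H\"older continuity up to the boundary. Global regularity in smooth domains was then established by Constantin, Ignatova and Q.-H.~Nguyen \cite{CIN}; see \cite{AL} for $H^1_0$ data and forcing. For supercritical dissipation, Constantin and H.~Q.~Nguyen \cite{CN} constructed strong solutions locally in time, and globally for small data. We know of no global regularity result for large data with supercritical Dirichlet dissipation, even in a disc.

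We show that the slightly supercritical theory holds in the presence of a boundary. The assumptions are the following.

\medskip\noindent
\textbf{(RV)} The functions $\phi$ and $\psi$ are complete Bernstein functions vanishing at $0+$. They are regularly varying at infinity with indices $\beta/2$ and $1-\beta/2$, respectively, for some $\beta\in[1,2)$.

\medskip\noindent
\textbf{(O)} The function $\phi(\lambda)\psi(\lambda)/\lambda$ is comparable on $[1,\infty)$ to a non-increasing function, and
\[
\int_1^\infty\frac{\phi(\lambda)\psi(\lambda)}{\lambda^2}\,d\lambda=\infty .
\]

\noindent
For $\psi(\lambda)=\sqrt\lambda$ the integral condition is the one in \cite{DKSV}. Since $E(z)=z/\log(e+z)$ is a complete Bernstein function, both assumptions hold for the pairs
\[
(\phi,\psi)=\big(E(\lambda^{\beta/2}),\,\lambda^{1-\beta/2}\big)
\qquad\text{and}\qquad
(\phi,\psi)=\big(\lambda^{\beta/2},\,E(\lambda^{1-\beta/2})\big).
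\]
The first pair with $\beta=1$ gives \eqref{eq:model}. In the second pair the logarithm strengthens the velocity.

The main result is Theorem \ref{t:main}. Under (RV) and (O), every Lipschitz datum vanishing on $\partial D$ gives rise to a global classical solution of \eqref{eq:main}. This solution is H\"older continuous in $\overline D$ uniformly in time, and it is the only Leray--Hopf solution with that datum. H\"older data are also allowed, with any positive exponent if $D$ is convex or $C^1$. Corollary \ref{c:H2} shows that in a smooth domain the $H^2$ solutions of \eqref{eq:model} never blow up. We do not claim that (O) is necessary. Regular variation is a stronger structural assumption than the one made on the torus in \cite{DKSV}.

The proof is a first contact argument in the sense of \cite{KNV}. From \cite{DKSV} we take the way in which the integral condition produces moduli of continuity. The absorption of the small scales of the velocity by the dissipation comes from \cite{Kis,CoV,DKSV}. The heat semigroup representation, and the comparison of $\theta$ with a positive superharmonic function, were used for critical SQG in \cite{CI16,CI20}.

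Two further ingredients allow us to close the estimates at the boundary. The first, Lemma \ref{l:contact}, is a form of the absorption argument that needs no translation invariance. The second, Proposition \ref{p:bracket}, says that the level lines of any two suitable Green potentials are nearly parallel close to $\partial D$. We apply it after writing each scale of the stream function as a classical Green potential. This is a localized form of the factorization $\psi(A)^{-1}=A^{-1}\psi^*(A)$ from the potential theory of subordinate processes \cite{SoV}. Conformal maps have been used for a related purpose for the Euler equation, see \cite{HZ}. Together, the two ingredients give the decay of $\theta$ at the boundary before any interior regularity is known. The remaining estimates are then interior ones.

Section \ref{s:prelim} collects the tools. Section \ref{s:velocity} treats the velocity near the boundary. In Section \ref{s:reg} we prove uniform estimates for a regularized problem, and in Section \ref{s:global} we deduce the main results. Two routine proofs are placed in the Appendix.

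\paragraph{Notation.}
We write $\delta(x)=\operatorname{dist}(x,D^c)$. When a point $x\in D$ has been fixed, $d$ always stands for $\delta(x)$. Functions on $D$ are extended by zero. The Dirichlet heat semigroup is $P_s=e^{-sA}$, its kernel is $p_D$, and $G$ denotes both the Green function and the operator $A^{-1}$. We abbreviate
\[
f_r=P_{r^2}f,\qquad N_r(y)=\sup_{z}|f(z)|e^{-|z-y|/r},\qquad r>0 .
\]
The domain of an operator $T$ is $\DD(T)$, and $\DD^\infty=\bigcap_N\DD(A^N)$. The norm and inner product of $L^2(D)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\np=(-\partial_2,\partial_1)$. The relation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Implicit constants may depend on $D,\phi,\psi$, on fixed exponents, and on the order of differentiation.

\section{Preliminaries}\label{s:prelim}

\subsection{Assumptions}

Conditions (RV) and (O) are in force throughout. A dilation preserves them and the form of \eqref{eq:main}, so we assume $\operatorname{diam}D\le1$. Since $D$ is Lipschitz, there are $\vartheta\in(0,\pi)$ and $r_0>0$ such that each boundary point is the vertex of a sector in $D^c$ with opening $\vartheta$ and radius $r_0$. We put
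\begin{equation}\label{eq:nu}
\nu=\frac{\pi}{2\pi-\vartheta}\in\Big(\frac12,1\Big).
\end{equation}
If $D$ is convex or $C^1$, then $\nu$ can be taken arbitrarily close to $1$.

By (RV) and \cite[Chapters 6 and 7]{SSV} there are completely monotone functions $\mu$ and $\mathfrak v$ with
\[
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\mu(s)\,ds,\qquad
\frac1{\psi(\lambda)}=\int_0^\infty e^{-\lambda s}\mathfrak v(s)\,ds .
\]
Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $\mu(s)\asymp\phi(1/s)/s$ and $\mathfrak v(s)\asymp1/(s\psi(1/s))$ for $s\le4$. It is convenient to use the length $r=\sqrt s$ as the variable. Define
\[
m(r)=\phi(r^{-2}),\qquad j(r)=2r\mu(r^2),\qquad k(r)=2r\,\mathfrak v(r^2).
\]
By the spectral theorem,
\begin{equation}\label{eq:rep}
\phi(A)f=\int_0^\infty(f-f_r)\,j(r)\,dr,\qquad
Uf:=\np\psi(A)^{-1}f=\int_0^\infty\np f_r\,k(r)\,dr .
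\end{equation}
For $f\in\DD^\infty$ these integrals converge locally uniformly in $D$ together with all derivatives.

By (O) we can fix a continuous non-decreasing function $\ve$ on $(0,1]$ such that
\begin{equation}\label{eq:osgood}
\ve(r)\asymp r^2\phi(r^{-2})\psi(r^{-2}),\qquad\int_0^1\ve(r)\frac{dr}r=\infty .
\end{equation}
Then
\begin{equation}\label{eq:jk}
j(r)\asymp\frac{m(r)}r\quad(r\le2),\qquad
k(r)\asymp\frac{r\,m(r)}{\ve(r)}\quad(r\le1),\qquad k(r)\lesssim r\quad(r\ge1).
\end{equation}
Potter's bounds \cite[Theorem 1.5.6]{BGT} and $\beta\ge1$ show that, for every $\eta>0$ and $0<r\le R\le1$,
\begin{equation}\label{eq:potter}
\frac{\ve(R)}{\ve(r)}+\frac{k(R)}{k(r)}\lesssim\Big(\frac Rr\Big)^{\eta},\qquad
\frac{k(r)}{k(R)}\lesssim\Big(\frac Rr\Big)^{\beta-1+\eta},\qquad
m(r)\gtrsim r^{\eta-\beta}.
\end{equation}
The letter $\eta$ is reserved for this small exponent. For $0<\ell\le1$ we also have
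\begin{equation}\label{eq:ints}
\int_0^\ell k\,dr\lesssim\ell k(\ell),\qquad
\int_0^\ell r^2j\,dr\lesssim\ell^2m(\ell),\qquad
\int_\ell^\infty j\,dr\gtrsim m(\ell).
\end{equation}

\subsection{Heat semigroup and Green function}

\begin{lem}\label{l:heat}
There are $c,c_0>0$ such that the following holds for $x\in D$.
\begin{itemize}
\item[(a)] If $R\le1$ and $v$ is harmonic in $D\cap B(x,R)$ and vanishes continuously on $\partial D\cap B(x,R)$, then $|v(x)|\lesssim(d/R)^\nu\sup|v|$.
\item[(b)] $P_{r^2}\1(x)\lesssim(d/r)^\nu e^{-cr^2}$ for all $r>0$, and $P_{r^2}\1(x)\le1-c_0$ for $r\ge d$.
\item[(c)] $G(x,y)\lesssim\log(2+d/|x-y|)$, and $G(x,y)\lesssim(d/|x-y|)^\nu$ if $|x-y|\ge d/2$.
\item[(d)] For bounded $f$ we have $|f_r|+r^2|\Delta f_r|\lesssim N_r$. If $r\ge1$, then $|\Delta f_r|\lesssim e^{-cr^2}\|f\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z\in\partial D$ be nearest to $x$. The set $D\cap B(z,r_0)$ lies in a wedge with vertex $z$ and opening $\pi/\nu$. For Brownian motion started at $x$ and killed outside this wedge, the probability of reaching distance $r$ from $z$ and the probability of surviving until time $r^2$ are both $\lesssim(d/r)^\nu$, see e.g.\ \cite{BS}. This gives (a), and the first bound in (b) for $r\le1$. For $r>1$ use $P_s\1\le\|P_{s-1}\1\|_\infty P_1\1$. The second bound in (b) holds because a free Brownian motion lies in the exterior sector at time $d^2$ with probability bounded below.

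For (c), integrate the Gaussian bound over $s<d^2$, and the bound $p_D(s,x,y)\lesssim s^{-1}P_{s/2}\1(x)$ over $s>d^2$. This proves the first estimate. If $R=|x-y|\ge d/2$, that estimate gives $G(\cdot,y)\lesssim1$ on $B(x,R/2)$, and (a) yields the second.

Part (d) follows from the Gaussian bound and from $|\partial_sp_D(s,y,z)|\lesssim s^{-2}e^{-c|y-z|^2/s}$, which holds in every planar open set \cite[Theorem 6.17]{Ou}. For $r\ge1$ write $\Delta f_r=\Delta P_1P_{r^2-1}f$.
\end{proof}

We use the interior estimates for the heat equation in the following form. If $g$ is caloric in $(s_0-\varrho^2,s_0]\times B(y,\varrho)$, then
\begin{equation}\label{eq:interior}
|\nabla^ig(s_0,y)|\lesssim\varrho^{-i}\sup_s\osc_{B(y,\varrho)}g(s,\cdot),\qquad i\ge1 .
\end{equation}
Only the oscillation in space is needed. Indeed, the mean of $g$ against a smooth bump at scale $\varrho$ changes over the time interval by at most a constant times this oscillation.

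Lemma \ref{l:heat}(b), \eqref{eq:interior} and \eqref{eq:potter} control the large scales. For bounded $f$ and $0<\ell\le d$,
\begin{equation}\label{eq:far}
\int_d^\infty|\nabla^if_r|\,k(r)\,dr\lesssim\|f\|_\infty\,k(\ell)\ell^{-\eta}\,d^{\nu-i}
\quad\text{on }B(x,d/2),\qquad i\ge0 .
\end{equation}
For small scales we have the next lemma, which is proved in the Appendix.

\begin{lem}\label{l:local}
Let $x\in D$, $i\ge1$, $H>0$, and let $e$ be a unit vector. Let $f$ be bounded and smooth in $D$, and let $W\in C^2(B(x,d/2))$. Suppose that on $B(x,d/2)$
\[
|\partial_e^if|\le W,\qquad W+d|\nabla W|+d^2|\nabla^2W|\lesssim H,\qquad\sup_{s\ge0}|P_sf|\lesssim Hd^i .
\]
Then $|\partial_e^if_r|\le W+CH\min\{r^2/d^2,1\}$ on $B(x,d/8)$ for all $r>0$. In particular, for every bounded smooth $f$,
\begin{equation}\label{eq:localcrude}
\sup_{r>0}\,\sup_{B(x,d/8)}|\nabla^if_r|\lesssim\sup_{B(x,d/2)}|\nabla^if|+d^{-i}\|f\|_\infty .
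\end{equation}
\end{lem}

\subsection{Contact inequality and moduli of continuity}

In the applications of the following lemma, $\Phi_r$ is the gap between a barrier and a heat extension, restricted to a line through a point of contact. The left side of \eqref{eq:contact} then bounds a velocity, and the bracket on the right is bounded by a dissipation. The proof is that of the Landau--Glaeser inequality.

\begin{lem}\label{l:contact}
Let $0<\ell\le1$ and $H>0$. For $0<r<\ell$ let $\Phi_r\ge0$ be a $C^2$ function on $[-r/8,r/8]$, depending measurably on $r$, with $|\Phi_r''|\lesssim H/r^2$. Then
\begin{equation}\label{eq:contact}
\int_0^\ell|\Phi_r'(0)|\,k(r)\,dr\lesssim\frac{\ell}{\ve(\ell)}\Big[Hm(\ell)+\int_0^\ell\Phi_r(0)\,j(r)\,dr\Big].
\end{equation}
\end{lem}

\begin{proof}
For $0<\tau\le r/8$, Taylor's formula and $\Phi_r(\pm\tau)\ge0$ give
\[
|\Phi_r'(0)|\lesssim\Phi_r(0)/\tau+H\tau/r^2 .
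\]
Take $\eta=(2-\beta)/3$ and $\tau=\frac r8(r/\ell)^{1-\eta}$. By \eqref{eq:jk} and \eqref{eq:potter},
\[
\frac{k(r)}\tau\asymp\frac{\ell\,j(r)}{\ve(r)}\Big(\frac r\ell\Big)^\eta\lesssim\frac{\ell\,j(r)}{\ve(\ell)},\qquad
\int_0^\ell\frac{\tau k(r)}{r^2}\,dr\lesssim k(\ell)\int_0^\ell\Big(\frac r\ell\Big)^{\eta}\frac{dr}r\asymp\frac{\ell\,m(\ell)}{\ve(\ell)} .\qedhere
\]
\end{proof}

The divergence in \eqref{eq:osgood} is used only in the next lemma.

\begin{lem}\label{l:modulus}
Let $\sigma\in(0,1)$ and $\gamma,\xi_0,L>0$. There is an increasing concave $\omega\in C^1(0,\infty)$ such that $\omega(\xi)/\xi^\sigma$ is bounded and non-increasing, $\omega(\xi_0)\ge L$, and
\[
\xi\omega'(\xi)\le\min\{\sigma\omega(\xi),\ \gamma\,\ve(\xi^2\wedge1)\},\qquad\xi>0 .
\]
\end{lem}

\begin{proof}
Let $e(\xi)=\xi^\sigma\inf_{0<r\le\xi}r^{-\sigma}\ve(r^2\wedge1)$. This function is continuous, and by \eqref{eq:potter} it satisfies $\ve(\xi^2\wedge1)\lesssim e(\xi)\le\ve(\xi^2\wedge1)$. For $B>0$ put
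\[
\omega(\xi)=\gamma\int_0^\xi\min\{e(r),Br^\sigma\}\,\frac{dr}r .
\]
Then $\xi^{1-\sigma}\omega'(\xi)$ is bounded and non-increasing. Hence $\omega$ is concave, $\xi\omega'\le\sigma\omega$, and $\omega/\xi^\sigma$ is bounded and non-increasing. By \eqref{eq:osgood}, $\omega(\xi_0)\to\infty$ as $B\to\infty$.
\end{proof}

\section{Boundary behaviour of the velocity}\label{s:velocity}

Near a reentrant corner the velocity can be of size $\delta^{\nu-1}$. In this section we construct a weight whose level lines are almost tangent to this singular part of the flow.

Let $\rho\in C^\infty(D)$ be a regularized distance, so that $\rho\asymp\delta$ and $|\nabla^i\rho|\lesssim\delta^{1-i}$. Since $\nu>1/2$, we can fix
\[
1<a<2\nu\qquad\text{and define}\qquad w=G(\rho^{a-2}).
\]
As $D$ is Lipschitz and $1<a<2$, for all $x\in D$ and $R>0$ we have
\begin{equation}\label{eq:layer}
\int_{D\cap B(x,R)}\rho^{a-2}\,dy\lesssim R^a .
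\end{equation}

\begin{lem}\label{l:w}
We have $\delta^a\lesssim w\lesssim\delta^\nu$ and $P_sw\le w$. There is $L_0\ge2$ such that, for $x\in D$,
\begin{align}
|\nabla^iw|&\lesssim w(x)d^{-i}&&\text{on }B(x,d/2),\quad i\ge0,\label{eq:wder}\\
w&\lesssim(r/d)^{L_0}w(x)&&\text{on }B(x,r),\quad r\ge d.\label{eq:wgrowth}
\end{align}
\end{lem}

\begin{proof}
The ball $B(x,d/2)$ contributes an amount $\asymp d^a$ to $w(x)$. By Lemma \ref{l:heat}(c) and \eqref{eq:layer}, the dyadic annulus of radius $R\gtrsim d$ contributes $\lesssim(d/R)^\nu R^a$. Summing over $R\lesssim1$ gives $w(x)\lesssim d^\nu$. The inequality $P_sw\le w$ holds for every potential of a non-negative function. Harnack's inequality and the interior estimates for $-\Delta w=\rho^{a-2}$, together with $d^a\lesssim w(x)$, give \eqref{eq:wder}.

For \eqref{eq:wgrowth} we use the Carleson estimate \cite[Lemma 4.4]{JK82} followed by a Harnack chain. They provide $C_1,L_0\ge2$ and $r_1>0$ with the following property. If $d\le r\le r_1$, and $v\ge0$ is harmonic in $D\cap B(x,C_1r)$ and vanishes continuously on $\partial D\cap B(x,C_1r)$, then $v\lesssim(r/d)^{L_0}v(x)$ on $B(x,r)$. Apply this to $v=G(\rho^{a-2}\1_{B(x,C_1r)^c})$. On $B(x,r)$ the remainder satisfies $w-v\lesssim r^a\lesssim(r/d)^aw(x)$, by Lemma \ref{l:heat}(c) and \eqref{eq:layer}. For $r>r_1$ the claim follows from $w\lesssim1$ and $w(x)\gtrsim d^a$.
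\end{proof}

\begin{prop}\label{p:bracket}
If $g$ is measurable and $|g|\le\rho^{a-2}$, then
\[
|\np Gg\cdot\nabla w|\lesssim\delta^{a-2}w\qquad\text{in }D .
\]
\end{prop}

\begin{proof}
Fix $x\in D$. For $y\ne x$ put
\[
\Gamma(y)=G(x,y)\max\{1,d/|x-y|\},\qquad\pi(y)=\min\{1,(d/|x-y|)^\nu\}.
\]
We claim that
\begin{equation}\label{eq:angle}
|\np_xG(x,y_1)\cdot\nabla_xG(x,y_2)|\lesssim d^{-2}\,\Gamma(y_1)\Gamma(y_2)\big(\pi(y_1)+\pi(y_2)\big).
\end{equation}
The gradient estimate for positive harmonic functions gives $|\nabla_xG(x,y)|\lesssim\Gamma(y)/d$. Let $R=\min\{|x-y_1|,|x-y_2|,R_0\}$, where $R_0$ is a small constant depending on $D$. If $R\lesssim d$, then $\pi(y_1)+\pi(y_2)\gtrsim1$ and \eqref{eq:angle} follows. So we may assume that $R/d$ is large.

Intersecting $D$ with a rectangle in a Lipschitz chart, we obtain a Jordan domain $\Omega$ with
\[
D\cap B(x,cR)\subset\Omega\subset D\cap B(x,R/2).
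\]
Its boundary consists of an arc of $\partial D$ and a single further arc $J$, which does not meet $B(x,cR)$. Let $F$ map the unit disc conformally onto $\Omega$, with $F(0)=x$. By the Schwarz lemma, $|F'(0)|\ge d$. By Carath\'eodory's theorem, $I=F^{-1}(J)$ is an arc of the circle. Its length is $2\pi$ times the harmonic measure of $J$ at $x$, so $|I|\lesssim(d/R)^\nu$ by Lemma \ref{l:heat}(a).

The functions $v_l=G(F(\cdot),y_l)$, $l=1,2$, are harmonic in the disc and continuous on its closure. Their boundary values are non-negative and vanish outside $I$. Therefore
\[
v_l(0)=\frac1{2\pi}\int_Iv_l(\zeta)\,|d\zeta|,\qquad\nabla v_l(0)=\frac1\pi\int_I\zeta\,v_l(\zeta)\,|d\zeta| .
\]
Since $|\zeta_1^\perp\cdot\zeta_2|\le|I|$ for $\zeta_1,\zeta_2\in I$, we get $|\np v_1(0)\cdot\nabla v_2(0)|\le4|I|v_1(0)v_2(0)$. Division by $|F'(0)|^2$ proves \eqref{eq:angle}.

By Lemma \ref{l:heat}(c), \eqref{eq:layer} and $a<2\nu$,
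\[
\int_D\Gamma\rho^{a-2}\,dy\lesssim w(x)+d^a\lesssim w(x),\qquad
\int_D\Gamma\pi\rho^{a-2}\,dy\lesssim\sum_{l\ge0}2^{-2\nu l}(2^ld)^a\lesssim d^a .
\]
It remains to integrate \eqref{eq:angle} against $\rho(y_1)^{a-2}\rho(y_2)^{a-2}\,dy_1\,dy_2$.
\end{proof}

\begin{cor}\label{c:normal}
Let $p=(a-1)/2$ and $x\in D$. If $\sup_{B(x,r)}|f|\le N(r/d)^p$ for all $r\ge d$, then
\[
\int_d^\infty|\np f_r(x)\cdot\nabla w(x)|\,k(r)\,dr\lesssim N\,w(x)\,\frac{m(d)}{\ve(d)} .
\]
\end{cor}

\begin{proof}
Let $d\le r\le1$ and $r^2/2\le s\le r^2$. Note that $a-1<\nu$. H\"older's inequality, the Gaussian bound and Lemma \ref{l:heat}(b) give
\[
|P_sf(y)|\le N_r(y)\int_De^{|z-y|/r}p_D(s,y,z)\,dz\lesssim N_r(y)\big(P_s\1(y)\big)^{(a-1)/\nu}\lesssim N_r(y)\Big(\frac{\delta(y)}r\Big)^{a-1}.
\]
On $D\cap B(x,2r)$ we have $\delta\le3r$. There \eqref{eq:interior}, with $\varrho=\delta/6$, yields $|\nabla f_r|\lesssim N_r(x)r^{1-a}\delta^{a-2}$.

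Let $\zeta\in C_c^\infty(B(x,2r))$ be a standard cutoff equal to $1$ on $B(x,r)$. Then $\zeta f_r\in\DD(A)$, so $\zeta f_r=Gg$ with $g=-\Delta(\zeta f_r)$. By the gradient bound and Lemma \ref{l:heat}(d),
\[
|g|\lesssim N_r(x)\big(r^{-2}+r^{-a}\delta^{a-2}\big)\1_{B(x,2r)}\lesssim N_r(x)\,r^{-a}\rho^{a-2}.
\]
The hypothesis implies $N_r(x)\lesssim N(r/d)^p$. Hence Proposition \ref{p:bracket} gives
\[
|\np f_r(x)\cdot\nabla w(x)|\lesssim N(r/d)^{p}\,r^{-a}d^{a-2}w(x),\qquad d\le r\le1 .
\]
For $r\ge1$ we write $f_r=G(-\Delta f_r)$ and use Lemma \ref{l:heat}(d) with $\|f\|_\infty\le Nd^{-p}$. This bounds the same quantity by a constant times $Nd^{-p}e^{-cr^2}d^{a-2}w(x)$. Now integrate against $k(r)\,dr$, using \eqref{eq:potter} with $\eta<p$. The result is $\lesssim Nw(x)k(d)/d$, and \eqref{eq:jk} finishes the proof.
\end{proof}

\section{Regularized problem}\label{s:reg}

Throughout this section $1/\nu-1<\alpha\le1$, and $\theta_0\in C^{0,\alpha}(\overline D)$ vanishes on $\partial D$. We put $M=\|\theta_0\|_\infty$ and fix $n\in(2-\nu-\alpha\nu,1)$. We choose the exponent $a$ of Section \ref{s:velocity} so close to $1$ that
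\begin{equation}\label{eq:kappa}
q=\alpha/a\in(0,1)\quad\text{and}\quad\kappa=q\nu\qquad\text{satisfy}\qquad\kappa+n>2-\nu .
\end{equation}

\subsection{Construction}

Fix a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $h>0$ put $\chi_h=\chi(w/h')$, where $2h'=\min_{\{\delta\ge h/2\}}w$. Then $\chi_h\in C_c^\infty(D)$ and $\chi_h=1$ on $\{\delta\ge h/2\}$. Moreover $\np\chi_h\cdot\nabla w=0$, and $|\nabla^i\chi_h|\lesssim\delta^{-i}$ by \eqref{eq:wder}. Define the divergence-free field
\[
U_hf=\np\Big(\chi_h\int_h^\infty f_r\,k(r)\,dr\Big).
\]
Let $x\in D$. Either $d\ge h$, and then $\chi_h=1$ on $B(x,d/2)$, or only scales $r>d$ enter the integral. In both cases, on $B(x,d/2)$,
\begin{equation}\label{eq:split}
U_hf=\int_{h\wedge d}^d\np f_r\,k(r)\,dr+u^{\rm far},\qquad
u^{\rm far}=\np\Big(\chi_h\int_{h\vee d}^\infty f_r\,k(r)\,dr\Big).
\end{equation}
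By \eqref{eq:far}, for $0<\ell\le d$ and uniformly in $h$,
\begin{equation}\label{eq:ufar}
|\nabla^iu^{\rm far}|\lesssim\|f\|_\infty\,k(\ell)\ell^{-\eta}\,d^{\nu-1-i}\quad\text{on }B(x,d/2),\qquad i\ge0 .
\end{equation}

Mollifying $(|\theta_0|-h)_+\operatorname{sgn}\theta_0$ gives functions $\theta_0^h\in C_c^\infty(D)$ which converge uniformly to $\theta_0$. Their supremum norms and H\"older seminorms do not exceed those of $\theta_0$. The next lemma is proved in the Appendix.

\begin{lem}\label{l:reg}
The problem
\begin{equation}\label{eq:reg}
\partial_t\theta^h+U_h\theta^h\cdot\nabla\theta^h+\phi(A)\theta^h=0,\qquad\theta^h(0)=\theta_0^h,
\end{equation}
has a solution which belongs to $C^1([0,\infty);\DD(A^N))$ for every $N$. It satisfies $|\theta^h|\le M$ and
\begin{equation}\label{eq:regenergy}
\|\theta^h(t)\|^2+2\int_0^t\|\phi(A)^{1/2}\theta^h\|^2\,dt'=\|\theta_0^h\|^2 .
\end{equation}
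For $t\le T$ and $i\ge0$ it also satisfies
\begin{equation}\label{eq:qual}
|\nabla^i\theta^h(t)|\le C(h,T,i,\theta_0)\,w\,\delta^{-i}.
\end{equation}
\end{lem}

The bound \eqref{eq:qual} serves only to show that the first contacts below are attained. All other constants in this section are independent of $h$ and of time.

\subsection{Decay at the boundary}

\begin{lem}\label{l:bdry}
There is $c_*>0$ with the following property. Let $b\in C^1(0,\infty)$ be positive, increasing and concave, with $\xi b'(\xi)\le qb(\xi)$. Let $f\in\DD^\infty$ satisfy $|f|\le b(w)$ in $D$, and let $f(x)=b(w(x))=:H$ at some $x\in D$. Suppose that
\[
\sup_{B(x,r)}|f|\le N(r/d)^p\quad\text{for all }r\ge d,\qquad N\,w(x)\,b'(w(x))\le c_*\,\ve(d)H .
\]
Then $|U_hf\cdot\nabla f|(x)<\phi(A)f(x)$.
\end{lem}

\begin{proof}
Write $w_0=w(x)$ and $b'=b'(w_0)$. By concavity, $|f|\le T:=(H-b'w_0)+b'w$, and $H-b'w_0\ge(1-q)H$. Since $P_sw\le w$,
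\[
|f_r|\le(H-b'w_0)P_{r^2}\1+b'w\le T .
\]
Thus $H-f_r(x)\ge0$ for all $r$. For $r\ge d$, Lemma \ref{l:heat}(b) gives $H-f_r(x)\ge(1-q)c_0H$. By \eqref{eq:rep} and \eqref{eq:ints},
\[
\phi(A)f(x)\gtrsim Q:=Hm(d)+\int_0^d(H-f_r(x))\,j(r)\,dr .
\]

Let $e$ be a unit vector orthogonal to $\nabla w(x)$, and put $\Phi_r(\tau)=(T-f_r)(x+\tau e)\ge0$. By \eqref{eq:wder}, $T+d^2|\nabla^2T|\lesssim H$ on $B(x,d/2)$. As $|P_sf|\le T$ for all $s$, estimate \eqref{eq:interior} gives $|\Phi_r''|\lesssim H/r^2$ for $r<d$ and $|\tau|\le r/8$. Also
\[
|\np f_r(x)\cdot\nabla w(x)|=|\Phi_r'(0)|\,|\nabla w(x)|\lesssim|\Phi_r'(0)|\,w_0/d .
\]
At the point of contact $\nabla f(x)=b'\nabla w(x)$. We apply Lemma \ref{l:contact} with $\ell=d$ to the first term of \eqref{eq:split}. To the second term we apply Corollary \ref{c:normal}, recalling that $\np\chi_h\cdot\nabla w=0$. Since $N\ge H$, this gives
\[
|U_hf\cdot\nabla f|(x)\lesssim\frac{b'w_0}{\ve(d)}\big(Q+Nm(d)\big)\lesssim\frac{Nb'w_0}{\ve(d)H}\,Q\le c_*Q .
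\]
The claim follows for small $c_*$.
\end{proof}

\begin{prop}\label{p:decay}
There is $B>0$ such that $|P_s\theta^h(t)|\le B\delta^\kappa$ for all $s,t\ge0$.
\end{prop}

\begin{proof}
We use the following argument twice. Let $b$ be as in Lemma \ref{l:bdry}, with $|\theta_0^h|<b(w)$ in $D$. Since $b(\xi)/\xi^q$ is non-increasing, \eqref{eq:qual} shows that $\theta^h/b(w)$ is continuous on $[0,\infty)\times\overline D$ and vanishes on $\partial D$. If $|\theta^h|<b(w)$ ever fails, there is a first time $t>0$ and a point $x\in D$ of contact. There $f=\pm\theta^h(t)$ satisfies $f(x)=b(w(x))$ and $\pm\partial_t\theta^h(t,x)\ge0$. If the two remaining hypotheses of Lemma \ref{l:bdry} hold, this contradicts \eqref{eq:reg}.

\smallskip\noindent
\textit{Step 1: a small exponent.} Let $\sigma_0=\min\{q,p/L_0\}$. Take $b$ from Lemma \ref{l:modulus}, with $\sigma=\sigma_0$ and $\xi_0=\sup w$. Then $b(w)\ge L(w/\xi_0)^{\sigma_0}$, while $|\theta_0^h|\le C\delta^\alpha\le Cw^q$. So $|\theta_0^h|<b(w)$ for large $L$.

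At a point of contact, \eqref{eq:wgrowth} and the monotonicity of $b(\xi)/\xi^{\sigma_0}$ give $|f|\lesssim H(r/d)^p$ on $B(x,r)$. Hence we may take $N\asymp H$. Since $w(x)^2\lesssim d$, we have $w(x)b'(w(x))\lesssim\gamma\,\ve(d)$. The implicit constants do not depend on $\gamma$ or $L$, so Lemma \ref{l:bdry} applies when $\gamma$ is small. We conclude that
\[
|\theta^h|<b(w)\le B_0\delta^{\sigma_0\nu}\qquad\text{for some }B_0 .
\]

\noindent
\textit{Step 2: the exponent $q$.} Take $b(\xi)=B_1\xi^q$. By Step 1 and $\sigma_0\nu\le p$, we may now use $N=2B_0d^{\sigma_0\nu}$. The last hypothesis of Lemma \ref{l:bdry} becomes $qN\le c_*\ve(d)$. By \eqref{eq:potter} it holds for $d\le d_0$, where $d_0>0$ does not depend on $B_1$. Choose $B_1$ so large that $B_1w^q>|\theta_0^h|$ in $D$ and $B_1w^q>M$ on $\{\delta\ge d_0\}$. Then no contact is possible, and $|\theta^h|\le B_1w^q$. Finally, $P_s(w^q)\le(P_sw)^q\le w^q\lesssim\delta^\kappa$.
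\end{proof}

\subsection{H\"older continuity}

From now on $\sigma=\kappa/5$.

\begin{prop}\label{p:holder}
The functions $P_s\theta^h(t)$, $s,t\ge0$, are uniformly bounded in $C^{0,\sigma}(\overline D)$.
\end{prop}

\begin{proof}
Take $\omega$ from Lemma \ref{l:modulus}, with $L>\max\{2M,2B,[\theta_0]_{C^{0,\alpha}}\}$ and with small $\gamma,\xi_0\in(0,1)$ to be chosen. Then $\omega(\xi)\ge L\xi^\sigma$ for $\xi\le1$. In particular $\theta_0^h$ has modulus of continuity $\omega$, with strict inequality.

If $f=\theta^h(t)$ has modulus $\omega$, then so does $P_sf$. Indeed, for $0<|z|\le1$ the function $P_sf(y)-P_sf(y+z)$ is caloric for $y\in D\cap(D-z)$. For all other $y$ it is bounded by $B|z|^\kappa\le\omega(|z|)$, by Proposition \ref{p:decay}. So the maximum principle applies.

It remains to show that $\theta^h(t)$ keeps the modulus $\omega$. By \eqref{eq:qual}, $\theta^h$ is bounded in $C^{0,\nu}(\overline D)$ on bounded time intervals, and $\nu>\sigma$. Thus, if the strict inequality ever fails, there is a first time $t>0$ at which $f=\theta^h(t)$ has modulus $\omega$ and
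\[
f(x)-f(x+z)=\omega(\xi)=:H,\qquad\xi=|z|>0,
\]
for some $x,x+z\in\overline D$. The time derivative of this difference is non-negative. Since $L>2M$, we have $\xi<\xi_0$. Moreover $L\xi^\sigma\le H\le2B(d+\xi)^\kappa$, so $d+\xi\ge\xi^{1/5}$. For small $\xi_0$ this yields
\begin{equation}\label{eq:deep}
d\ge\xi^{1/4}.
\end{equation}

\noindent
\textit{Step 1: the dissipation.} By \eqref{eq:interior},
\begin{equation}\label{eq:omegader}
|\nabla^if_r|\lesssim\omega(r\wedge d)\,(r\wedge d)^{-i}\quad\text{on }B(x,d/2),\qquad i=1,2 .
\end{equation}
Put $g_r=f_r-f_r(\cdot+z)$, so that $|g_r|\le H$. Let $\ell=\Lambda\xi$ with a constant $\Lambda\ge1$. If $\ell\le d/8$ and $r\ge\ell$, then $|g_r(x)|\lesssim\xi\omega(\ell)/\ell\le\Lambda^{\sigma-1}H$. We fix $\Lambda$ so that this gives $|g_r(x)|\le H/2$. We then fix $\xi_0$ so that \eqref{eq:deep} implies $\ell\le d/8$. By \eqref{eq:rep},
\[
\phi(A)f(x)-\phi(A)f(x+z)\gtrsim Q:=Hm(\ell)+\int_0^\ell(H-g_r(x))\,j(r)\,dr .
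\]

\noindent
\textit{Step 2: the velocity.} Let $u=U_hf$. For the scales $r<\ell$ we apply Lemma \ref{l:contact} to $\Phi_r(\tau)=H-g_r(x+\tau e)$, for both coordinate vectors $e$. The bound on $\Phi_r''$ follows from \eqref{eq:interior}. For the other scales we use \eqref{eq:omegader} and \eqref{eq:ufar}, with $\eta=1/4$. This gives
\[
|u(x)-u(x+z)|\lesssim\frac{\ell}{\ve(\ell)}Q+\xi\int_\ell^d\frac{\omega(r)}{r^2}k(r)\,dr+M\xi\,k(\ell)\ell^{-1/4}d^{-2}.
\]
The second term is $\lesssim Hk(\ell)$, because $\omega(r)k(r)\lesssim(r/\ell)^{\sigma+1/4}\omega(\ell)k(\ell)$. By \eqref{eq:deep}, the third is at most $M\xi^{1/4}k(\ell)\le Hk(\ell)$. Also $Hk(\ell)\lesssim\ell Q/\ve(\ell)$ by \eqref{eq:jk}. Hence $|u(x)-u(x+z)|\lesssim\xi Q/\ve(\xi)$.

At the contact, $\nabla f(x)=\nabla f(x+z)$, and this vector has length $\omega'(\xi)\le\gamma\ve(\xi)/\xi$. By \eqref{eq:reg},
\[
0\le\partial_t\big(\theta^h(t,x)-\theta^h(t,x+z)\big)\le(C\gamma-c)\,Q,
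\]
where $C,c>0$ do not depend on $\gamma$. This is impossible for small $\gamma$.
\end{proof}

\subsection{Derivatives}

In the rest of the article, constants may also depend on $\theta_0$. Fix $n'$ with $(1-\sigma)/\beta<n'<1/\beta$.

\begin{prop}\label{p:der}
For each $i\ge1$ there are $n_i,n_i'>0$ such that
\[
|\nabla^i\theta^h(t,x)|\lesssim\delta(x)^{-n_i}+t^{-n_i'},\qquad t>0,\ x\in D .
\]
One can take $n_1=n$ and $n_1'=n'$.
\end{prop}

\begin{proof}
We argue by induction on $i$. Let $W(t,y)=K(\rho(y)^{-n_i}+t^{-n_i'})$ with $K\ge1$ and $n_i>i-\nu$. For $i=1$ the last inequality follows from \eqref{eq:kappa}. Implicit constants in this proof do not depend on $K$. By polarization, it suffices to show that for large $K$ we have $|\partial_e^i\theta^h|<W$ for all unit vectors $e$.

Suppose not. By \eqref{eq:qual}, the quotient $\partial_e^i\theta^h/W$ tends to zero at $\partial D$ and at $t=0$. So there is a first contact, at some $t>0$, $x\in D$ and $e$. For $f=\pm\theta^h(t)$ we then have $\partial_e^if(x)=W(t,x)=:H$. At $(t,x)$ the gradients of the two sides agree, and the time derivative of the left side is at least $\partial_tW\ge-n_i'H/t$. Differentiating \eqref{eq:reg} and writing $u=U_hf$, we obtain at $x$
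\begin{equation}\label{eq:touch}
\partial_e^i\phi(A)f\lesssim\frac Ht+\frac Hd|u|+\sum_{l=1}^i|\partial_e^lu|\,|\nabla^{i+1-l}f| .
\end{equation}

\noindent
\textit{Step 1: the choice of a scale.} We find $\ell\lesssim d/K$ such that, for large $K$,
\begin{equation}\label{eq:scale}
|\nabla^if_r(x)|\le\frac H2\quad(r\ge\ell),\qquad
|\nabla^{i+1}f_r(x)|\lesssim\frac H\ell\Big(\frac r\ell\Big)^{\sigma-2}\quad(\ell\le r\le d).
\end{equation}
Write $\bar r=r\wedge d$. For $i=1$, Propositions \ref{p:decay} and \ref{p:holder} and \eqref{eq:interior} give
\begin{equation}\label{eq:i1}
|\nabla^lf_r(x)|\le C_1\min\{\bar r^{\,\sigma},d^\kappa\}\,\bar r^{\,-l},\qquad l=1,2 .
\end{equation}
Define $\ell$ by $C_1\min\{\ell^\sigma,d^\kappa\}/\ell=H/2$. Then
\begin{equation}\label{eq:ell1}
H\lesssim\ell^{\sigma-1},\qquad\ell\lesssim d^{\kappa+n}/K\le d/K,
\end{equation}
and \eqref{eq:scale} follows.

For $i\ge2$ let $X=1/d+1/t$. By the induction hypothesis and \eqref{eq:localcrude}, there is $N\ge i+1$ such that $|\nabla^lP_sf|\lesssim X^N$ on $B(x,d/8)$ for all $l<i$ and $s\ge0$. Hence, by \eqref{eq:interior},
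\begin{equation}\label{eq:i2}
|\nabla^lf_r(x)|\le C_1X^N\bar r^{\,i-1-l},\qquad l=i,i+1 .
\end{equation}
We take $n_i=n_i'=5N$ and $\ell=2C_1X^N/H$. Then $\ell\lesssim X^{-4N}/K$, and \eqref{eq:scale} holds again. In both cases we assume $K$ so large that $\ell\le d/8$.

\smallskip\noindent
\textit{Step 2: the terms of highest order.} Lemma \ref{l:local} applies to $f$ and $W(t,\cdot)$, in every direction. Its last hypothesis follows from Proposition \ref{p:decay}, since $\kappa+n_i>i$. Thus, on $B(x,d/8)$,
\[
|\nabla^if_r|\lesssim H,\qquad\Psi_r:=W(t,\cdot)+CHr^2/d^2-\partial_e^if_r\ge0 .
\]
Put $Q=Hm(\ell)+\int_0^\ell\Psi_r(x)j(r)\,dr$. By \eqref{eq:rep}, \eqref{eq:ints} and \eqref{eq:scale}, for large $K$,
\begin{equation}\label{eq:lower}
\partial_e^i\phi(A)f(x)\ge\int_0^\ell\Psi_r(x)\,j\,dr-CH\frac{\ell^2}{d^2}m(\ell)+\frac H2\int_\ell^\infty j\,dr\gtrsim Q .
\end{equation}
By \eqref{eq:interior}, $|\nabla^2\Psi_r|\lesssim H/r^2$ on $B(x,r/8)$ for $r<\ell$. So Lemma \ref{l:contact} applies to $\Psi_r$ along both coordinate lines through $x$. The term $|\nabla W|\int_0^\ell k\,dr$ is $\lesssim Hk(\ell)$. By \eqref{eq:scale}, so is the contribution of the scales $\ell\le r\le d$. Using \eqref{eq:ufar}, $\ell/\ve(\ell)\lesssim\ell^{1-\eta}$ and $k(\ell)\lesssim\ell^{1-\eta}m(\ell)$, we get
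\begin{equation}\label{eq:top}
|\partial_e^iu(x)|\lesssim\ell^{1-\eta}Q+\ell^{1-2\eta}m(\ell)\,d^{\nu-1-i}.
\end{equation}

\noindent
\textit{Step 3: conclusion for $i=1$.} By Step 2 and \eqref{eq:i1}, $|\nabla f_r(x)|\lesssim1/(r\vee\ell)$ for $r\le d$. Moreover
\begin{equation}\label{eq:klog}
\int_0^1\frac{k(r)}{r\vee\ell}\,dr\lesssim k(\ell)\ell^{-\eta}\lesssim\ell^{1-2\eta}m(\ell).
\end{equation}
With \eqref{eq:ufar} this gives $|u(x)|\lesssim\ell^{1-2\eta}m(\ell)d^{\nu-1}$. We insert this, \eqref{eq:lower} and \eqref{eq:top} into \eqref{eq:touch}, and divide by $Q\ge Hm(\ell)$:
\[
1\lesssim\frac1{t\,m(\ell)}+\ell^{1-2\eta}d^{\nu-2}+H\ell^{1-\eta}.
\]
Now use $1/t\le H^{1/n'}$, \eqref{eq:ell1} and \eqref{eq:potter}. We find
\[
1\lesssim\ell^{\,\beta-\eta-(1-\sigma)/n'}+\ell^{\,1-2\eta-(2-\nu)/(\kappa+n)}+\ell^{\,\sigma-\eta}.
\]
By \eqref{eq:kappa} and the choice of $n'$, all three exponents are positive for small $\eta$. Since $\ell\lesssim1/K$, this is false for large $K$.

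\smallskip\noindent
\textit{Step 4: conclusion for $i\ge2$.} Let $0\le l<i$. By Steps 1 and 2, $|\nabla^{l+1}f_r(x)|\lesssim X^N/(r\vee\ell)$ for $r\le d$. Hence \eqref{eq:klog} and \eqref{eq:ufar} give $|\nabla^lu(x)|\lesssim\ell^{1-2\eta}m(\ell)X^N$. In \eqref{eq:touch} every derivative of $f$ on the right side is $\lesssim H$, and $|\nabla f|\lesssim X^N\lesssim H$. Also $1/m(\ell)\lesssim\ell^{1-\eta}$. Dividing by $Q$ and taking $\eta=1/4$, we obtain
\[
1\lesssim\ell^{1/2}X^{N+1}\lesssim K^{-1/2},
\]
which is false for large $K$.
\end{proof}

\section{Global well-posedness}\label{s:global}

\subsection{Weak--strong uniqueness}

Let $V=\DD(\phi(A)^{1/2})$, $\EE(f,g)=\langle\phi(A)^{1/2}f,\phi(A)^{1/2}g\rangle$ and $\EE(f)=\EE(f,f)$. The subordinate semigroup is sub-Markovian, so $\EE$ is a Dirichlet form. The space $H_0^1(D)$, and hence $C_c^\infty(D)$, is dense in $V$. By (RV), $\lambda/\psi(\lambda)^2$ has index $\beta-1<\beta/2$, so $U:V\to L^2$ is bounded.

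\begin{defn}
A Leray--Hopf solution of \eqref{eq:main} on $[0,T)$ is a weakly continuous map $\theta:[0,T)\to L^2(D)$, belonging to $L^2(0,T;V)$, such that for all $t<T$ and $\zeta\in C_c^\infty(D)$
\begin{gather}
\langle\theta(t)-\theta_0,\zeta\rangle=\int_0^t\big(\langle\theta\,U\theta,\nabla\zeta\rangle-\EE(\theta,\zeta)\big)\,dt',\label{eq:weak}\\
\|\theta(t)\|^2+2\int_0^t\EE(\theta)\,dt'\le\|\theta_0\|^2 .\label{eq:energy}
\end{gather}
\end{defn}

\begin{lem}\label{l:tri}
Let $0<n<1$ and $0<n'<1/\beta$. Then $\int_D\delta^{-n}|g||Uf|\lesssim\EE(f)^{1/2}\EE(g)^{1/2}$ for $f,g\in V$. There is $n''<1$ such that, for every $\epsilon>0$,
\[
\int_D(\delta^{-n}+t^{-n'})\,|g|\,|Ug|\,dx\le\epsilon\,\EE(g)+C_\epsilon(1+t^{-n''})\|g\|^2,\qquad g\in V,\ t>0 .
\]
\end{lem}

\begin{proof}
Put $b_1=n(1-\beta/2)<1/2$ and $b_2=n\beta/2<1$, so that $b_1+b_2=n$. Hardy's inequality in $H_0^1(D)$ and interpolation give $\|\delta^{-b_2}g\|\lesssim\|A^{b_2/2}g\|$.

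By Jerison and Kenig \cite{JK95}, $A^{-1}$ maps $H^{b-1}(D)$ boundedly into $H^{1+b}(D)$ for $0\le b<1/2$. Since $H_0^{1-b}(D)=\DD(A^{(1-b)/2})$, it follows that $\DD(A^{(1+b)/2})\subset H^{1+b}(D)$. In the same range, $\|\delta^{-b}v\|\lesssim\|v\|_{H^b(D)}$ for all $v\in H^b(D)$ \cite[Section 1.4.4]{Gr}. Therefore
\[
\|\delta^{-b_1}Uf\|\lesssim\|A^{(1+b_1)/2}\psi(A)^{-1}f\| .
\]
The functions $\lambda^{b_2}$ and $\lambda^{1+b_1}/\psi(\lambda)^2$ have indices $b_2$ and $b_1+\beta-1$. Both are smaller than $\beta/2$, so both functions are $o(\phi(\lambda))$. The Cauchy--Schwarz inequality now proves the first claim and handles the weight $\delta^{-n}$ in the second.

Choose $b_3\in(2-2/\beta,1)$ such that $n''=2n'/(2-b_3)<1$. On the spectrum of $A$ we have $\lambda/\psi^2\lesssim\phi^{b_3}$. Hence $\|Ug\|\,\|g\|\lesssim\EE(g)^{b_3/2}\|g\|^{2-b_3}$, and Young's inequality handles the weight $t^{-n'}$.
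\end{proof}

\begin{prop}\label{p:unique}
Let $\theta$ and $\tilde\theta$ be Leray--Hopf solutions on $[0,T)$ with the same datum. Suppose that $\theta$ is continuous on $[0,T)\times\overline D$ and vanishes on $\partial D$. Suppose also that $\nabla\theta$ is continuous on $(0,T)\times D$, with $|\nabla\theta|\lesssim\delta^{-n}+t^{-n'}$ for some $0<n<1$ and $0<n'<1/\beta$. Then $\tilde\theta=\theta$.
\end{prop}

\begin{proof}
First, \eqref{eq:weak} holds for every $\zeta\in V\cap C(\overline D)\cap C^1(D)$ which vanishes on $\partial D$ and has $\delta^n\nabla\zeta$ bounded. To see this, take smooth functions $F_\epsilon$ with $0\le F_\epsilon'\le1$, $F_\epsilon=0$ on $[-\epsilon,\epsilon]$, and $F_\epsilon'=1$ outside $[-2\epsilon,2\epsilon]$. Then $F_\epsilon(\zeta)\in C_c^1(D)$ is admissible by mollification. It converges to $\zeta$ weakly in $V$, since $\EE(F_\epsilon(\zeta))\le\EE(\zeta)$. The nonlinear term converges by Lemma \ref{l:tri} and dominated convergence. The same truncation, applied to $\theta^2$, shows that $\int_D\theta\,Ug\cdot\nabla\theta=0$ for all $g\in V$ and almost every $t$.

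By Lemma \ref{l:tri}, $\delta^{-n}\tilde\theta\,U\tilde\theta$ is integrable in space and time, and $U\theta\cdot\nabla\theta\in L^2_{loc}((0,T);V^*)$. Let a superscript $\epsilon$ denote mollification in time. On compact subintervals of $(0,T)$ we may test each mollified equation with the other mollified solution:
\[
\frac d{dt}\langle\theta^\epsilon,\tilde\theta^\epsilon\rangle
=\langle(\tilde\theta\,U\tilde\theta)^\epsilon,\nabla\theta^\epsilon\rangle-\langle(U\theta\cdot\nabla\theta)^\epsilon,\tilde\theta^\epsilon\rangle-2\EE(\theta^\epsilon,\tilde\theta^\epsilon).
\]
Here $\delta^n\nabla\theta^\epsilon$ is bounded and converges pointwise, so we can let $\epsilon\to0$. With $g=\tilde\theta-\theta$, this gives
\[
\frac d{dt}\langle\theta,\tilde\theta\rangle=\int_Dg\,Ug\cdot\nabla\theta\,dx-2\EE(\theta,\tilde\theta)
\]
in distributions on $(0,T)$. By Lemma \ref{l:tri} the right side is integrable near $t=0$, and $\langle\theta,\tilde\theta\rangle$ is continuous on $[0,T)$. We integrate, and combine the result with \eqref{eq:energy} for both solutions:
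\[
\|g(t)\|^2+2\int_0^t\EE(g)\le2\int_0^t\!\!\int_D|g||Ug||\nabla\theta|
\le\int_0^t\EE(g)+C\int_0^t\big(1+(t')^{-n''}\big)\|g\|^2\,dt' .
\]
Gronwall's lemma gives $g=0$.
\end{proof}

\subsection{Global solutions}

\begin{thm}\label{t:main}
Let $D\subset\R^2$ be a bounded Lipschitz domain, let $\nu$ be as in \eqref{eq:nu}, and let $\phi,\psi$ satisfy {\rm(RV)} and {\rm(O)}. Let $1/\nu-1<\alpha\le1$, and let $\theta_0\in C^{0,\alpha}(\overline D)$ vanish on $\partial D$. Then \eqref{eq:main} has exactly one Leray--Hopf solution $\theta$ on $[0,\infty)$, and it has the following properties.
\begin{itemize}
\item[(a)] $\theta$ is continuous on $[0,\infty)\times\overline D$, vanishes on $\partial D$, and $|\theta|\le\|\theta_0\|_\infty$.
\item[(b)] $\theta$, $\partial_t\theta$, $u$ and all their spatial derivatives are continuous in $(0,\infty)\times D$. The equation holds pointwise there, with the operators given by \eqref{eq:rep}.
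\item[(c)] For each $n\in(2-\nu-\alpha\nu,1)$ there are $\sigma>0$, $n'<1/\beta$ and $C<\infty$ such that
\[
\|\theta(t)\|_{C^{0,\sigma}(\overline D)}\le C,\qquad|\nabla\theta(t,x)|\le C\big(\delta(x)^{-n}+t^{-n'}\big),\qquad t>0,\ x\in D .
\]
\end{itemize}
\end{thm}

\begin{proof}
Fix $n$ and let $\theta^h$ be the solutions from Section \ref{s:reg}. By Proposition \ref{p:der}, \eqref{eq:localcrude}, \eqref{eq:split} and \eqref{eq:ufar}, on each compact subset of $D$ we have $|U_h\theta^h|\le C(1+t^{-n'})$. This bound is locally integrable in $t\ge0$. Hence $t\mapsto\langle\theta^h(t),\zeta\rangle$ is equicontinuous for each $\zeta\in C_c^\infty(D)$. Together with Proposition \ref{p:holder}, this makes $(\theta^h)$ precompact in $C([0,T]\times\overline D)$ for every $T$. Let $\theta$ be a limit along a sequence $h\to0$. By Proposition \ref{p:der} and interpolation, all spatial derivatives converge locally uniformly in $(0,\infty)\times D$. This proves (a) and (c) for $\theta$.

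On compact subsets of $(0,\infty)\times D$, estimate \eqref{eq:localcrude} bounds all spatial derivatives of $P_s\theta^h$ uniformly in $s$ and $h$. It follows that all spatial derivatives of $\theta^h-P_s\theta^h$ are $O(s\wedge1)$. For large $s$, those of $P_s\theta^h$ decay exponentially. By dominated convergence in \eqref{eq:rep}, $\phi(A)\theta^h\to\phi(A)\theta$ and $U_h\theta^h\to U\theta$ locally uniformly, with all spatial derivatives. This proves (b).

Identity \eqref{eq:weak} follows by dominated convergence, and \eqref{eq:energy} follows from \eqref{eq:regenergy} by lower semicontinuity. So $\theta$ is a Leray--Hopf solution. By Proposition \ref{p:unique} it is the only one, and in particular it does not depend on $n$.
\end{proof}

In a smooth domain the theorem prevents the blow-up of strong solutions of the type constructed in \cite{CI16,CN}.

\begin{cor}\label{c:H2}
Let $\partial D$ be $C^\infty$, let $\psi(\lambda)=\sqrt\lambda$, and assume {\rm(RV)} and {\rm(O)}. If $\theta_0\in H^2(D)\cap H_0^1(D)$, then $\theta\in L^\infty(0,T;H^2(D)\cap H_0^1(D))$ for every $T<\infty$. This applies in particular to \eqref{eq:model}.
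\end{cor}

\begin{proof}
We follow the Galerkin scheme of \cite{CI16,CN}. In a smooth domain, for $1<l<\infty$, the operators $\nabla A^{-1/2}$ and $\nabla^2A^{-1}$ are bounded on $L^l$, and $\|A^{1/2}f\|_l\asymp\|\nabla f\|_l$ for $f\in W_0^{1,l}(D)$. For $f\in\DD^\infty$ the field $u=Uf$ is tangent to $\partial D$, so $u\cdot\nabla f\in\DD(A)$ and
\[
|\langle A(u\cdot\nabla f),Af\rangle|\le\int_D\big(|\Delta u||\nabla f|+2|\nabla u||\nabla^2f|\big)|Af|\lesssim\|\nabla f\|_6\|Af\|_{12/5}^2 .
\]
Since $H^{1/6}\subset L^{12/5}$ and $\lambda^{1/3}\lesssim\phi(\lambda)$ on the spectrum, $\|Af\|_{12/5}^2\lesssim\|Af\|\,\EE(Af)^{1/2}$. The Galerkin approximations $\theta_N$ of \eqref{eq:main} in the eigenbasis of $A$ therefore satisfy
\[
\frac d{dt}\|A\theta_N\|^2\lesssim\|\nabla\theta_N\|_6^2\|A\theta_N\|^2\lesssim\|A\theta_N\|^4 .
\]
Thus they are bounded in $H^2$ on an interval whose length depends only on $\|A\theta_0\|$. By the Aubin--Lions lemma, a subsequence converges there in $L^2(W^{1,6})$ to a Leray--Hopf solution $\tilde\theta$, and
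\begin{equation}\label{eq:H2}
\|A\tilde\theta(t)\|^2\le\|A\theta_0\|^2\exp\Big(C\int_0^t\|\nabla\tilde\theta\|_6^2\,dt'\Big).
\end{equation}
Repeating the construction extends $\tilde\theta$ and \eqref{eq:H2} to an interval $[0,T_*)$, with $\|A\tilde\theta\|$ unbounded if $T_*<\infty$.

Theorem \ref{t:main} applies with $\alpha$ and $\nu$ arbitrarily close to $1$, so we may take $n<1/6$. By Proposition \ref{p:unique}, $\tilde\theta=\theta$. By Theorem \ref{t:main}(c), $\|\nabla\theta(t)\|_6$ is bounded for $t$ away from $0$. Now \eqref{eq:H2} forces $T_*=\infty$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Localization of the heat semigroup}

\begin{proof}[Proof of Lemma \ref{l:local}]
For $r\ge d/8$ the claim follows from \eqref{eq:interior}, so let $s=r^2<d^2/64$. Suppose that $g$ is bounded and caloric in $(0,\infty)\times B(x,d/4)$, with zero initial values. Its extension by zero to negative times is caloric. Estimating $\partial_s\nabla^lg$ by \eqref{eq:interior} and integrating in time, we get
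\begin{equation}\label{eq:zeroinit}
|\nabla^lg(s,\cdot)|\lesssim s\,d^{-l-2}\sup|g|\quad\text{on }B(x,d/8),\qquad l\ge0 .
\end{equation}
Let $T_s$ be the heat semigroup of $\R^2$. Let $\zeta\in C_c^\infty(B(x,d/2))$ be a standard cutoff equal to $1$ on $B(x,d/4)$. We have
\[
\zeta\,\partial_e^if=\sum_{l=0}^i(-1)^l\binom il\partial_e^{i-l}\big(f\,\partial_e^l\zeta\big).
\]
Apply \eqref{eq:zeroinit} to $P_sf-T_s(\zeta f)$ and to $T_s(f\partial_e^l\zeta)$, $1\le l\le i$. This yields
\[
|\partial_e^iP_sf-T_s(\zeta\,\partial_e^if)|\lesssim Hs/d^2\quad\text{on }B(x,d/8).
\]
Finally, $|T_s(\zeta\partial_e^if)|\le T_s(\zeta W)\le\zeta W+s\|\Delta(\zeta W)\|_\infty\le W+CHs/d^2$ there. Estimate \eqref{eq:localcrude} follows by taking $W$ constant and using polarization.
\end{proof}

\subsection{Solvability of the regularized problem}

\begin{proof}[Proof of Lemma \ref{l:reg}]
Constants in this proof depend on $h$. The field $u=U_hf$ is divergence free and supported in a fixed compact subset of $D$, and $\|u\|_{C^i}\lesssim\|f\|$ for every $i$. For $f\in\DD^\infty$ we have $u\cdot\nabla f\in C_c^\infty(D)$. The Leibniz rule, interior elliptic estimates and $\langle u\cdot\nabla A^Nf,A^Nf\rangle=0$ give
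\[
|\langle A^N(u\cdot\nabla f),A^Nf\rangle|\lesssim\|f\|\,\|A^Nf\|^2 .
\]
So the Galerkin approximations of \eqref{eq:reg} have non-increasing $L^2$ norm, and they are bounded in each $\DD(A^N)$ on bounded time intervals. By the equation, the same holds for their time derivatives. Compactness gives a solution in $C^1([0,\infty);\DD(A^N))$ for all $N$, and it satisfies \eqref{eq:regenergy}.

For $f\in\DD^\infty$ each $A^Nf$ is bounded, because $G$ maps $L^2$ to $L^\infty$. Hence $|A^Nf|=|GA^{N+1}f|\lesssim\|A^{N+2}f\|\,w$. Interior elliptic estimates and \eqref{eq:wder} now give \eqref{eq:qual}.

In particular, $\theta^h$ vanishes continuously on $\partial D$. At a positive maximum of $f=\pm\theta^h(t)$ we have $\nabla f=0$, and $\phi(A)f>0$ by \eqref{eq:rep}. Therefore $|\theta^h|$ cannot reach any level above $M$.
\end{proof}

\end{document}
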